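# Optimal annealing schedules beyond the friction tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near equilibrium, optimal schedules for population annealing are expected to be geodesics of the friction tensor [Barzegar, Hamze, Amey and Machta, arXiv:2402.14717]. We remove the near-equilibrium assumption. For $N$ lattice spins annealed for $T$ sweeps within a one-phase region, we prove that the friction formula for the free energy variance holds precisely when $T\gg\sqrt N$. For $T$ of order $\sqrt N$ it is replaced by an explicit non-quadratic action that includes resampling noise. The minimizer of this action is asymptotically optimal among all monotone schedules, however irregular. For $1\ll T\ll\sqrt N$ the optimal schedules are geodesics of a different metric, the lag tensor, and they generally improve on friction schedules by a factor exponential in $N/T^2$. We compare with annealed importance sampling and evaluate both tensors for the Ising chain.

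## I. Introduction

Annealing algorithms reach a difficult Gibbs distribution by running a Markov chain while its parameters move away from an easy starting point. Simulated annealing [1] uses a single run. Annealed importance sampling (AIS) [2] takes a weighted average of independent runs. Population annealing (PA) [3] evolves $R$ replicas in parallel, copying and culling them as the parameters change. The standard figure of merit is $\rho_f=\lim_{R\to\infty}R\,\mathrm{var}(\tilde F)$, where $\tilde F$ is the free energy estimator. It sets the population size needed for small systematic errors [4].

Several rules for choosing the schedule compete in the literature. Let $\sigma_e$ be the standard deviation of the energy and $\tau$ its relaxation time. A fixed culling fraction [5] gives $\dot\beta\propto1/\sigma_e$, and constant thermodynamic speed [6] gives $\dot\beta\propto1/(\sigma_e\tau)$. Barzegar, Hamze, Amey and Machta [7] argued that near equilibrium $\rho_f\approx\int\dot\lambda\,\zeta\,\dot\lambda\,dt$, where $\zeta$ is the friction tensor of Sivak and Crooks [8]. Optimal schedules are then geodesics of $\zeta$, and $\dot\beta\propto1/(\sigma_e\sqrt\tau)$. They pointed out that resampling drops out of this approximation.

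Rigorous versions of the friction formula are available for AIS. Beskos, Crisan and Jasra [9] treated product measures with $T\propto N$. Patel, Campbell and Bouchard-Côté [10] treated a general fixed target as $T\to\infty$ and derived the corresponding optimal schedule. Syed *et al.* [11] analyzed resampling and shorter runs in a performance model that assumes perfect mixing. Spectral gap methods give complexity bounds [12], and a tracking bound that suggests $\dot\beta\propto\text{gap}/\sigma_e$ [13].

To our knowledge, none of this work determines $\rho_f$ or its minimizer when the Markov chain falls appreciably behind the moving Gibbs distribution. Yet this is the natural regime for PA: a fixed culling fraction with a fixed number of sweeps per step gives $T\propto\sqrt N$. We solve the problem for lattice systems in a one-phase region. In the following summary, $\ell_\zeta$ and $\ell_M$ are the distances between the endpoints in the friction metric and in the lag metric $M$ defined below.

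| Run length | Smallest $\rho_f$ | Optimal schedule | Optimal among |
|---|---|---|---|
| $T\gg\sqrt N$ | $\ell_\zeta^2/T$ | geodesic of $\zeta$ | regular schedules |
| $T\asymp\sqrt N$ | $\min\int\mathcal L\,dt$, Eq. (16) | Eq. (17) | all monotone schedules on a smooth path |
| $1\ll T\ll\sqrt N$ | $Te^{(1+o(1))\ell_M^2/T^2}$ | geodesic of $M$ | all schedules of polynomial length |

Section II starts from an exact expression for $\rho_f$, evaluates it for large systems and proves the optimality results. Section III treats AIS, Sec. IV works out an example, and Sec. V discusses the scope of the results. Two technical proofs are placed in the Appendices.

## II. Population Annealing

Consider $N$ spins $\sigma_i=\pm1$ on a periodic $d$-dimensional cubic lattice, with

$$\pi_\lambda(\sigma)=\exp[F(\lambda)-E_0(\sigma)+\lambda\cdot X(\sigma)].\tag{1}$$

The energy $E_0$ and each component of the force $X$ are sums of one term per site. These terms are uniformly bounded and have a fixed range $r_0$. The parameters lie in $\mathcal K$, the closure of a bounded connected open set with smooth boundary.

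A *schedule* is a Lipschitz map $\lambda:[0,T]\to\mathcal K$, with no bound imposed on its Lipschitz constant. It is continued as a constant outside $[0,T]$. Brackets denote Gibbs averages at the current parameters, and $\delta X=X-\langle X\rangle$.

We use heat-bath dynamics, with generator $L_\lambda$ and time measured in sweeps. Each site has a rate-one Poisson clock, and each ring carries a uniform random mark. The spin is set to $+1$ if the mark lies below a threshold, its conditional Gibbs probability. We make two assumptions, uniformly in $N$ and $\lambda\in\mathcal K$.

- **(A1)** If all initial states are run at fixed $\lambda$ with the same clocks and marks, the probability that $\sigma_i(s)$ depends on the initial state is at most $Ce^{-cs}$, for every $i$.
- **(A2)** The covariance matrix of $X$ has all eigenvalues at least $cN$.

Here and below, $c$ and $C$ are positive constants independent of $N$ and $T$.

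Assumption (A1) always holds at sufficiently high temperature. For the nearest-neighbor ferromagnet, with coupling and field as parameters, both assumptions hold in any dimension if $\mathcal K$ avoids the coexistence line and its critical endpoint. Weak mixing holds off that line [14], and it implies exponential relaxation of the infinite system from every initial state [15]. By monotonicity this bounds the probability $m(s)$ in (A1).

To transfer that bound to periodic lattices, note that independence and finite propagation speed give $m(2s)\le Cs^dm(s)^2+Ce^{-s}$. Exponential decay therefore follows once $s^dm(s)$ is small at one large $s$. This condition survives small changes of $\lambda$ and passage to a large torus. Assumption (A2) follows by conditioning on all spins outside a set of $cN$ non-neighboring sites.

By (A1), the nonzero eigenvalues $\gamma$ of $-L_\lambda$ lie in $[c,N]$. By detailed balance the force correlation matrix is

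$$\Sigma(s)=\langle\delta X\,e^{sL}\delta X^{\mathsf T}\rangle=\sum_\gamma\Sigma_\gamma e^{-\gamma s},\qquad\Sigma_\gamma\succeq0.\tag{2}$$

The covariance, the friction tensor and the *lag tensor* are

$$g=\Sigma(0),\qquad\zeta=2\int_0^\infty\Sigma(s)\,ds,\qquad M=\int_0^\infty s\,\Sigma(s)\,ds.\tag{3}$$

All three have eigenvalues of order $N$. The upper bounds are part of Lemma 1 below. The lower bounds follow from (A2), the Dirichlet form bound $\sum_\gamma\gamma\Sigma_\gamma\preceq CN$, and Jensen's inequality.

### A. Continuous Time Resampling and Free Energy

PA starts from $R$ independent samples of $\pi_{\lambda(0)}$. Let a tilde denote a population average, let $\hat V_r=\dot\lambda\cdot(X^r-\tilde X)$, and write $x^\pm=\max(\pm x,0)$. In a step $dt$, replica $r$ has weight $1+\hat V_r\,dt$. We use the continuous time limit of pairwise residual resampling [7] (see also [16]), in which replica $r'$ is overwritten by a copy of replica $r$ at rate

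$$\hat V_r^+\hat V_{r'}^-\Big/\sum_{r''}\hat V_{r''}^+ .\tag{4}$$

The free energy estimator is

$$\tilde F=F(\lambda(0))-\int_0^T\dot\lambda\cdot\tilde X\,dt.\tag{5}$$

The Appendix of Ref. [7] gives a copying event the probability $W/R$ per step, where $W=\sum_r\hat V_r^+dt$, and concludes that resampling noise is negligible. However, the expected copy numbers equal the weights only if this probability is $W$, as in Eq. (4). The noise then contributes at leading order in $1/R$.

### B. An Exact Expression for $\rho_f$

This subsection applies the standard martingale method for particle systems [17] to the rule (4). It uses neither (A1) nor (A2).

Let $V_t=\dot\lambda\cdot\delta X$, so that $\partial_t\pi=V_t\pi$. The expected future weight of a single replica is

$$h_t(\sigma)=\mathbb E\Big[\exp\int_t^TV_s(\sigma(s))\,ds\;\Big|\;\sigma(t)=\sigma\Big].\tag{6}$$

It satisfies $-\partial_th=Lh+Vh$, $h_T=1$ and $\langle h_t\rangle=1$. Define

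$$\chi_t=\langle h_t^2\rangle-1,\qquad\mathcal E_t=-\langle h_tLh_t\rangle,\qquad n_t=w_t\,\mathbb E(h_+-h_-)^2 .$$

Here $w_t=\langle V_t^+\rangle=\langle V_t^-\rangle$ is the culling rate, and $h_\pm$ are the values of $h_t$ at independent states drawn from $\pi V_t^\pm/w_t$. Terms containing $1/w_t$ are zero when $w_t=0$.

Put $\mathcal Z_t=\exp\int_0^t\tilde V_s\,ds$, so that $\mathcal Z_T=e^{F(\lambda(T))-\tilde F}$. Resampling gives a population average $\tilde A$ the drift $\widetilde{VA}-\tilde V\tilde A$. Hence $\mathcal Z_t\tilde h_t$ is a martingale whose jumps and predictable quadratic variation are $O(1/R)$. The same argument with any terminal time and terminal function shows that the population converges in probability to $\pi_{\lambda(t)}$.

Multiplied by $R$, the rate of quadratic variation is bounded and converges to $2\mathcal E_t+n_t$. The first term comes from spin flips and the second from Eq. (4). The initial variance is $\chi_0/R$. Finally, $\mathcal Z_T$ is bounded away from $0$ and $\infty$ uniformly in $R$, and Burkholder's inequality gives $\mathbb E(\mathcal Z_T-1)^4=O(R^{-2})$. Thus $\mathcal Z_T$ and its logarithm have the same variance to leading order, and

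$$\rho_f=\chi_0+\int_0^T(2\mathcal E_t+n_t)\,dt.\tag{7}$$

Differentiating $\langle h_t^2\rangle$ gives

$$\dot\chi_t=2\mathcal E_t-\langle V_th_t^2\rangle .\tag{8}$$

Since $\chi_T=0$, Eq. (7) is equivalent to

$$\rho_f=\int_0^Tr_t\,dt,\qquad r_t=\langle Vh^2\rangle+n_t=2\langle V^+h^2\rangle-\frac{2\langle V^+h\rangle\langle V^-h\rangle}{w_t}.\tag{9}$$

As an illustration, take the two-region model of Ref. [7]. After ergodicity is lost, the probability $p$ of the low energy region grows from $p_0$ to one. Then $h=1/p$ in that region and $h=0$ in the other, so $r_t=2\dot p/p^2$ and $\rho_f=2(1/p_0-1)$. Resampling noise doubles the value $1/p_0-1$ that comes from the initial sample.

Under (A1), the spectral gap and Eq. (7) give a bound that we will use repeatedly:

$$\rho_f\ge c\int_0^T\chi_t\,dt.\tag{10}$$

### C. The Lag in Large Systems

The distribution $q_t=\pi_{\lambda(t)}h_t$ obeys the master equation of the time-reversed schedule. Thus $h_t$ describes how far that process lags behind equilibrium, in the sense of Ref. [18]. We now compute its effect without assuming that $h_t$ is close to one.

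Let $\nu=\sup_{|t-t'|\le1}|\lambda(t)-\lambda(t')|$ be the largest parameter change in one sweep. Define

$$f_t=\int_0^\infty e^{sL}\,\dot\lambda(t+s)\cdot\delta X\,ds,\qquad y=\langle f_t\,\delta X\rangle,\qquad b=\|f_t\|=\langle f_t^2\rangle^{1/2}.\tag{11}$$

Here $L$, $\delta X$ and the average are taken at a *reference point*, which is $\lambda(t)$ unless stated otherwise. Appendix A proves the following.

**Lemma 1.** There is an $\epsilon>0$, independent of $N$, with these properties.

(a) For $\nu\le\epsilon$, complex $|z|\le\epsilon$ and $k=0,1,2$, the left side below is analytic in $z$, and

$$\log\langle e^{z\cdot\delta X}h_t^k\rangle=\tfrac12zgz+k\,z\cdot y+\tbinom k2b^2+O\big(N(|z|+\nu)^3\big).\tag{12}$$

(b) We have $g,\zeta,M=O(N)$, $y=O(N\nu)$ and $b^2=O(N\nu^2)$. Moving the reference point a distance $\delta$ changes each of these quantities by $O(\delta)$ times its stated bound.

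(c) If $B$ is a component of $\delta X$ or of $LX$, then $\log\langle e^{zB}\rangle\le CNz^2$ for real $|z|\le\epsilon$.

To evaluate Eq. (9), set

$$v=(\dot\lambda g\dot\lambda)^{1/2},\qquad\xi=V_t/v,\qquad a=\dot\lambda\cdot y/v .$$

By Cauchy–Schwarz, $|a|\le b$. Let $\mathbb E_k$ be the average with normalized weight $\pi h_t^k$. Cauchy's estimates applied to Eq. (12) show that under $\mathbb E_k$ the variable $\xi$ has mean $ka+O(\sqrt N\nu^2)$ and variance $1+O(\nu)$. They also show that the third derivative of $\log\mathbb E_ke^{i\omega\xi}$ is $O(N^{-1/2})$ for $|\omega|\le c\sqrt N$.

In this range, the characteristic function therefore differs from that of a Gaussian with the same mean and variance by at most $CN^{-1/2}|\omega|^3e^{-\omega^2/4}$. We insert this in

$$\mathbb E|\xi|=\frac2\pi\int_0^\infty\big(1-\mathrm{Re}\,\mathbb Ee^{i\omega\xi}\big)\frac{d\omega}{\omega^2},$$

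where larger $\omega$ contribute $O(N^{-1/2})$. The result is

$$\mathbb E_k\xi^\pm=\psi(\pm ka)+O(\eta),\qquad\eta=N^{-1/2}+N\nu^3,$$

because $\nu$ and $\sqrt N\nu^2$ are both at most $\eta$. Here $\psi(x)=\varphi(x)+x\Phi(x)$, with $\varphi$ and $\Phi$ the standard normal density and distribution function. Also $\langle h_t^2\rangle=e^{b^2+O(N\nu^3)}$. With

$$G(a,b)=e^{b^2}\psi(2a)-\frac{\psi(a)\psi(-a)}{\psi(0)},\tag{13}$$

Eq. (9) becomes, for any schedule with $\eta$ small,

$$r_t=2v\big[G(a,b)+O\big(\eta(1+b)e^{b^2}\big)\big].\tag{14}$$

The derivatives of $G$ with respect to $a$ and $b^2$ are $O((1+b)e^{b^2})$. Appendix B shows that

$$G(a,b)\ge ae^{b^2}+\psi(0)(e^{b^2}-1).\tag{15}$$

It also shows that for $a,b>0$ the function $G$ has positive partial derivatives and is jointly convex in $(\log a,\log b)$.

### D. The Action at Finite Lag

Call a schedule *regular* if, for a fixed constant $A$,

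$$\frac1{AT}\le|\dot\lambda|\le\frac AT,\qquad|\dot\lambda(t)-\dot\lambda(t')|\le\frac{A|t-t'|}{T^2}.$$

At constant velocity, Eq. (11) gives $f_t=(-L)^{-1}V_t$. Then $a$ and $b$ take the values $a_0=\dot\lambda\zeta\dot\lambda/2v$ and $b_0=(\dot\lambda M\dot\lambda)^{1/2}$. This leads to the Lagrangian

$$\boxed{\;\mathcal L(\lambda,\dot\lambda)=2\sqrt{\dot\lambda g\dot\lambda}\;\,G\!\left(\frac{\dot\lambda\zeta\dot\lambda}{2\sqrt{\dot\lambda g\dot\lambda}},\ \sqrt{\dot\lambda M\dot\lambda}\right).}\tag{16}$$

**Theorem 1.** For regular schedules with $T\to\infty$:

(i) If $T^3\gg N\log T$, then $\rho_f=(1+o(1))\int_0^T\mathcal L\,dt$.

(ii) If $T\ll\sqrt N$, then $\log(\rho_f/T)=(1+o(1))\max_t\dot\lambda M\dot\lambda$.

*Proof.* Put $\theta=\sqrt N/T$, so that $v$, $a_0$ and $b_0$ are all of order $\theta$. Regularity and the spectral gap give, in norm,

$$f_t=(1-e^{(T-t)L})(-L)^{-1}V_t+O(\theta/T).$$

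Hence $b\le b_0+O(\theta/T)$ at all times. Outside a final stretch of length $C\log T$, we have $a=a_0+O(\theta/T)$ and $b^2=b_0^2+O(\theta^2/T)$.

For (i), by passing to subsequences it suffices to treat two cases. Suppose first that $\theta$ is bounded below. Then $\eta\to0$ and $\theta^2/T\to0$, and Eq. (15) gives $G(a_0,b_0)\ge c(1+b_0)e^{b_0^2}$. By Eq. (14), $r_t=(1+o(1))\mathcal L$ outside the final stretch, and $|r_t|\le C\mathcal L$ inside it. That stretch is negligible, because $\mathcal L$ changes by a bounded factor over a time $\min(T,T/\theta^2)\gg\log T$.

Suppose next that $\theta\to0$. The estimate for $\mathbb E_2\xi$ gives $\langle Vh^2\rangle=(1+o(1))\dot\lambda\zeta\dot\lambda$ outside the final stretch, and $O(\theta^2)$ inside it. The noise obeys

$$n_t\le2\langle|V|(h-1)^2\rangle\le2v\,\chi_t^{1/2}\langle\xi^2(h-1)^2\rangle^{1/2}=o(\theta^2),$$

since $\chi_t=O(\theta^2)$ and $\langle\xi^2h^k\rangle\to1$ for $k=0,1,2$. In this case $\mathcal L=(1+O(\theta))\dot\lambda\zeta\dot\lambda$, which proves (i).

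For (ii), the upper bound follows from

$$r_t\le2v\langle h^2\rangle\,\mathbb E_2\xi^+\le C\theta^2e^{b_0^2+o(\theta^2)}.$$

For the lower bound we use Eq. (10), with $\log(1+\chi_t)=b_0^2+o(\theta^2)$ outside the final stretch. Since $b_0^2/\theta^2$ is Lipschitz in $t/T$, it stays within any fixed tolerance of its maximum for a fixed fraction of the run. ∎

At low speed,

$$\mathcal L=\dot\lambda\zeta\dot\lambda+\sqrt{2/\pi}\;v\,\big[b_0^2+(1+\pi/2)a_0^2\big]+O(\theta^4).$$

The first term is the result of Ref. [7]. At any speed, Eq. (15) gives $\mathcal L\ge\dot\lambda\zeta\dot\lambda\,e^{\dot\lambda M\dot\lambda}$. Together with part (ii), this shows that for regular schedules the friction formula is asymptotically correct if and only if $T\gg\sqrt N$.

### E. Optimal Annealing Paths

Minimizing the action does not by itself prove optimality. A schedule with pulses on the scale of the relaxation time is not described by $\mathcal L$ and might do better. We now rule this out.

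#### 1. Good schedules have no large steps

**Lemma 2.** Suppose that $\int|\dot\lambda|\,dt\le N^A$ for a fixed $A$, and that $D=\log[N(1+\rho_f)]$ is $o(N)$. Then $\nu\le C\sqrt{D/N}$.

*Proof.* Let $H=\max_t\langle h_t^2\rangle$. By Cauchy–Schwarz,

$$|\langle Vh^2\rangle|=w_t\,|\mathbb E(h_+-h_-)(h_++h_-)|\le(2n_tH\|V_t\|_\infty)^{1/2}.$$

Equations (7) and (8) then give

$$H\le1+\rho_f+\Big(2H\rho_f\int\|V_t\|_\infty dt\Big)^{1/2}.$$

The integral is $O(N^{A+1})$, so $\log H\le CD$.

For $B$ as in Lemma 1(c), the inequalities of Jensen and Cauchy–Schwarz give

$$e^{zq_t(B)}\le H^{1/2}\langle e^{2zB}\rangle^{1/2}\le H^{1/2}e^{CNz^2}.$$

Choosing $z=\pm\sqrt{D/N}$ yields $|q_t(B)|\le C\sqrt{ND}$. Since $\frac d{dt}q_t(X)=-q_t(LX)$, the Gibbs mean $\langle X\rangle=q_t(X)-q_t(\delta X)$ changes by at most $C\sqrt{ND}$ within one sweep.

On the other hand, Eq. (12) with $\nu=0$ and (A2) show that a small displacement $z$ of $\lambda$ changes $\langle X\rangle$ by at least $cN|z|$. Continuity of $\lambda(t)$ completes the proof. ∎

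#### 2. Anneals of order $\sqrt N$ sweeps

Fix a $C^2$ path $\Lambda(u)$ in $\mathcal K$ without self-intersections, parameterized by arc length $0\le u\le U$. A *monotone schedule* is $\lambda=\Lambda(u(t))$ with $u$ nondecreasing from $0$ to $U$. When $\beta$ is the only parameter, these are all cooling schedules. In this subsection $g$, $\zeta$ and $M$ denote components along the tangent $\Lambda'$.

Stationarity of the action gives the rule

$$\dot u\,\partial_{\dot u}\mathcal L-\mathcal L=2\dot u\sqrt g\,(a\partial_a+b\partial_b)G=\kappa,\qquad a=\frac{\dot u\,\zeta}{2\sqrt g},\quad b=\dot u\sqrt M.\tag{17}$$

By the convexity of $G$ in logarithmic variables, the left side increases from $0$ to $\infty$ with positive derivative in $\dot u$. Equation (17) therefore defines a unique speed $\dot u=x(u)$, and $\int du/x(u)=T$ fixes the constant $\kappa$.

**Theorem 2.** Let $N\to\infty$ with $T/\sqrt N$ bounded above and below. The schedule (17) attains the infimum of $\rho_f$ over all monotone schedules up to a factor $1+o(1)$. This infimum is

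$$(1+o(1))\Big[\int_0^U\mathcal F(u)\,du-\kappa T\Big],\qquad\mathcal F(u)=\frac{\mathcal L(u,x(u))+\kappa}{x(u)},\tag{18}$$

and is of order $\sqrt N$.

*Proof.* In terms of $\sqrt N\,\dot u$, the coefficients of Eq. (17) are bounded above and below and are Lipschitz in $u$. Hence $\kappa\asymp1$, and $\sqrt N\,x(u)$ is Lipschitz and of order one. The schedule is regular, so it achieves (18) by Theorem 1.

Now consider any monotone competitor. We may assume that $\rho_f\le C\sqrt N$. By Lemma 2, both $\lambda$ and $u$ then change by at most $\bar\nu=C\sqrt{\log N/N}$ per sweep. Thus $b=O(\sqrt{\log N})$ and $\eta=O(N^{-1/2}\log^{3/2}N)$.

Divide the run into windows of length $\Delta t\asymp N^{1/4}$. In a window that starts at $u_*$, freeze the reference point and the tangent at $u_*$. Write the tangential correlation function there as $\sum_\gamma g_\gamma e^{-\gamma s}$, and define the filtered speeds

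$$x_\gamma(t)=\gamma\int_0^\infty e^{-\gamma s}\,\dot u(t+s)\,ds\ge0,\qquad\text{so that}\qquad\dot u=x_\gamma-\dot x_\gamma/\gamma .$$

The frozen values of $a$ and $b$ are

$$\bar a=g^{-1/2}\sum_\gamma\frac{g_\gamma}{\gamma}x_\gamma,\qquad\bar b^2=\sum_\gamma\frac{g_\gamma}{\gamma^2}x_\gamma^2 .$$

By Lemma 1(b) and the bounded curvature of the path, $a-\bar a$ and $b^2-\bar b^2$ are $O(N^{-1/4}\log^{3/2}N)$. Since $\bar a\ge0$, Eq. (15) gives $e^{\bar b^2}\le1+G(\bar a,\bar b)/\psi(0)$. Equation (14) therefore implies

$$r_t\ge2\sqrt g\,\dot u\,\big[(1-o(1))G(\bar a,\bar b)-o(1)\big].\tag{19}$$

Let $x_*=x(u_*)$, and let $a_*,b_*,G_*$ be the values at constant speed $x_*$. The ratio $\bar a/a_*$ is an average of the numbers $x_\gamma/x_*$, and $\bar b^2/b_*^2$ is an average of their squares. We bound $G$ below by its tangent plane in $(\log a,\log b)$ and then use concavity of the logarithm. By Eq. (17), this gives

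$$2\sqrt g\,G(\bar a,\bar b)\ge2\sqrt g\,G_*+\frac{\kappa}{x_*}\sum_\gamma p_\gamma\log\frac{x_\gamma}{x_*},\tag{20}$$

with probabilities $p_\gamma$ that are constant in the window. The logarithms are finite at almost every time at which $\dot u>0$.

Let $J(x)=x\log(x/x_*)-x+x_*\ge0$. Substituting $\dot u=x_\gamma-\dot x_\gamma/\gamma$ gives the identity

$$\dot u\log\frac{x_\gamma}{x_*}=\dot u-x_*+J(x_\gamma)+\frac1\gamma\frac d{dt}\big[x_\gamma-J(x_\gamma)\big].\tag{21}$$

Up to a total derivative, every deviation from the speed $x_*$ thus has the nonnegative cost $J$. Because $x_\gamma\le C\gamma\bar\nu$ and $c\le\gamma\le N$, the total derivative integrates to $O(\bar\nu\log N)$.

Multiplying Eq. (20) by $\dot u$ and integrating over the window, we obtain

$$\int2\sqrt g\,\dot u\,G(\bar a,\bar b)\,dt\ge\mathcal F(u_*)\,\Delta u-\kappa\,\Delta t-O(\log^{3/2}N).$$

There are $O(N^{1/4})$ windows, each has $\Delta u=o(1)$, and $\mathcal F/\sqrt N$ is Lipschitz. Summing and using Eq. (19) gives $\rho_f\ge\int\mathcal F\,du-\kappa T-o(\sqrt N)$. ∎

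With several parameters, Theorem 2 reduces the choice among fixed smooth paths to minimizing the action. Define

$$\mathcal F_\kappa(\lambda,e)=\min_{x>0}\frac{\mathcal L(\lambda,xe)+\kappa}{x}.$$

The action of any schedule is at least $\int\mathcal F_\kappa(\lambda,d\lambda)-\kappa T$, with equality under Eq. (17). A shortest path for the length $\int\mathcal F_\kappa$, run according to Eq. (17), therefore minimizes the action among all schedules of the same duration.

As $\kappa\to0$, Eq. (17) becomes the friction rule $\dot\lambda\zeta\dot\lambda=\kappa$. As $\kappa\to\infty$, it becomes $\dot\lambda M\dot\lambda\simeq\log\kappa$.

#### 3. Fast anneals

For shorter runs we can optimize over the path and the speed together.

**Theorem 3.** Fix two distinct endpoints and $A>0$, and let $1\ll T\ll\sqrt N$. Over all schedules in $\mathcal K$ that join the endpoints and have Euclidean length at most $N^A$,

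$$\inf\,\log(\rho_f/T)=(1+o(1))\,\ell_M^2/T^2.\tag{22}$$

The infimum is approached by running nearly shortest paths of the metric $M$ at constant $\dot\lambda M\dot\lambda$.

*Proof.* By Lemma 1(b), we may pass to a subsequence along which $M/N$ converges uniformly. Choose a fixed $C^2$ path whose limiting length is arbitrarily close to minimal. Run at constant $M$-speed, it is a regular schedule, so Theorem 1(ii) gives the upper bound.

For the lower bound we may assume that $D\le C(\log N+N/T^2)$. Lemma 2 and $T^2\le N$ then give $\nu\le C\sqrt{\log T}/T$. Hence $N\nu^3=o(\theta^2)$, where again $\theta=\sqrt N/T$. Equations (10) and (12) and Jensen's inequality yield

$$\log\Big(1+\frac{\rho_f}{cT}\Big)\ge\Big(\frac1T\int_0^Tb\,dt\Big)^2-o(\theta^2).\tag{23}$$

Divide the run into windows of length $\Delta t\asymp\sqrt T$, and freeze the reference point in each. By Lemma 1(b), this changes $b$ by $O((N\nu^3\Delta t)^{1/2})=o(\theta)$. With a frozen reference point, $-\partial_tf_t=Lf_t+\dot\lambda\cdot\delta X$. Integrating over a window $[t_1,t_2]$ gives

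$$\int_{t_1}^{t_2}f_t\,dt=(-L)^{-1}\big[\Delta\lambda\cdot\delta X+f_{t_2}-f_{t_1}\big].$$

Taking norms,

$$\int_{t_1}^{t_2}\|f_t\|\,dt\ge(\Delta\lambda\,M\,\Delta\lambda)^{1/2}-C\sqrt N\nu .$$

The errors sum to $o(\sqrt N)$ over the $O(\sqrt T)$ windows. Every chord $\Delta\lambda$ is $o(1)$, the boundary of $\mathcal K$ is smooth, and $M/N$ is Lipschitz. The chord lengths therefore sum to at least $(1-o(1))\ell_M$. Thus $\int b\,dt\ge(1-o(1))\ell_M$, and Eq. (23) completes the proof. ∎

For one parameter, the optimal fast schedule is $\dot\beta\propto M^{-1/2}$. If the energy has a single relaxation time, then $M=\sigma_e^2\tau^2$, and this is the constant thermodynamic speed rule [6]. Reference [7] noted that the two rules differ by a factor $\sqrt\tau$. They are the opposite limits of Eq. (17).

By Theorem 1(ii), the one-parameter friction schedule has

$$\log(\rho_f/T)=(1+o(1))\,\frac{\ell_\zeta^2}{T^2}\,\max_\beta\frac M\zeta .\tag{24}$$

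Since $\ell_M=\int\sqrt{M/\zeta}\,\sqrt\zeta\,d\beta$, this exceeds Eq. (22) by an amount of order $N/T^2$, unless $M/\zeta$ is asymptotically constant along the path.

## III. Annealed Importance Sampling

In AIS each run has weight proportional to $e^{\mathcal W}$, where $\mathcal W=\int_0^T\dot\lambda\cdot X\,dt$. The runs are independent, so

$$1+\rho_f^{\rm AIS}=\mathbb Ee^{2\mathcal W}\big/(\mathbb Ee^{\mathcal W})^2.$$

Appendix A shows that for regular schedules, uniformly in $N$,

$$\log(1+\rho_f^{\rm AIS})=\big(1+O(1/T)\big)\int_0^T\dot\lambda\zeta\dot\lambda\,dt.\tag{25}$$

The friction tensor thus governs AIS for all $T\gg1$. When $T\lesssim\sqrt N$, the two algorithms generally require different schedules.

These formulas identify what resampling does. Without it, the exponent of $\rho_f$ is the friction accumulated over the whole run, which is of order $N/T$. With it, the exponent is the largest instantaneous lag, which is of order $N/T^2$. At $T\asymp\sqrt N$, PA has $\rho_f\asymp\sqrt N$, whereas AIS has $\log\rho_f\asymp\sqrt N$. This last contrast appears in the perfect mixing model of Ref. [11]. Here it holds for the actual dynamics, with the leading constants.

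## IV. An Exactly Solvable Example

Take the Ising chain, with $X=\sum_i\sigma_i\sigma_{i+1}$ and $\lambda=\beta$. We work to leading order as $N\to\infty$. Put $m=\tanh\beta$ and $X_k=\sum_i\sigma_i\sigma_{i+k}$. Glauber's equations [19] read

$$LX_k=-2X_k+\tanh(2\beta)(X_{k-1}+X_{k+1}),\qquad X_0=N.$$

Direct substitution shows that

$$(-L)^{-1}\delta X=\coth(2\beta)\sum_{k\ge1}m^k\,\delta X_k .$$

The friction is twice the covariance of this function with $X$, and $M$ is its variance. For the covariance we use $\langle\delta X\,\delta X_k\rangle=N\partial_\beta m^k$.

For the variance, expand the sum in products of the independent bond variables, centered and normalized. A set of $j$ bonds spanning an interval of $l$ bonds has coefficient $m^{2l-j}(1-m^2)^{j/2-2}$. The squares of these coefficients add up to $Nm^2(1+m^2)/(1-m^2)^3$. Hence

$$g=N\,\mathrm{sech}^2\beta,\qquad\zeta=N\cosh2\beta,\qquad M=\tfrac14N\cosh^32\beta .\tag{26}$$

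The friction schedule is $\dot\beta\propto(\cosh2\beta)^{-1/2}$, and the optimal fast schedule is $\dot\beta\propto(\cosh2\beta)^{-3/2}$. For an anneal from $0$ to $\beta_f$, the ratio of the exponents (24) and (22) is

$$\cosh^2(2\beta_f)\left[\frac{\int_0^{\beta_f}(\cosh2\beta)^{1/2}\,d\beta}{\int_0^{\beta_f}(\cosh2\beta)^{3/2}\,d\beta}\right]^2 .$$

This exceeds one for every $\beta_f>0$ and tends to $9$ as $\beta_f\to\infty$. For fast anneals to a fixed low temperature, the lag schedule therefore reduces $\rho_f/T$ to nearly the ninth root of its value under the friction schedule.

## V. Summary and Discussion

The friction action is the low speed limit of the Lagrangian (16). The general expression needs only one additional equilibrium quantity, the first time moment of the force correlation function. It determines the asymptotically optimal monotone schedule at $T\asymp\sqrt N$. For shorter runs, the lag tensor replaces the friction tensor as the metric.

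If total work $RT$ is the only constraint, a long anneal along a friction geodesic remains asymptotically best among regular schedules. PA reaches that efficiency once $T\gg\sqrt N$, whereas AIS needs $T\gg N$. The new schedules matter when the run length is limited and many replicas can run in parallel.

The results have three limitations.

1. As in the definition of $\rho_f$, the limit $R\to\infty$ is taken first, and the function $G$ is specific to pairwise resampling.
2. Assumption (A1) excludes critical points and the spin glass phase. There only the exact formulas (7) and (9) apply.
3. For several parameters at $T\asymp\sqrt N$, we have not excluded gains from paths that oscillate on a scale shrinking with $N$.

## Appendix A: Space-Time Cluster Expansion

We prove Lemma 1 and Eq. (25). The idea of combining a coarse-grained coupling from the past with a cluster expansion is due to Ott [14], who used it for the equilibrium pressure. We apply it to a driven process on a forked time axis.

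### 1. Blocks

Time consists of three limbs: a trunk $s\le0$ and two branches $s\ge0$, with independent clocks and marks. Both branches start from the final state of the trunk. The dynamics at time $s$ is $L_{\mu(s)}$. The *drive* $\mu(s)\in\mathcal K$ changes by at most $\epsilon$ per sweep and is constant in the far past, where the process is stationary.

Cut each limb into layers of duration $K$, starting at the fork. Cut space into boxes with sides between $K^2$ and $2K^2$, using a single box if the lattice is smaller. A *block* is a box in one layer, and two blocks are adjacent if they touch. Write $\mathcal N_j$ for the neighborhood of radius $j$ in this graph. For a block $\alpha$ we have $|\mathcal N_2(\alpha)|\le d_0$, where $d_0$ depends only on $d$.

The *trajectory of a block* is the history, during its layer, of the spins within distance $2r_0$ of its box. Call the block *good* if this trajectory is the same for every state at the start of the preceding layer and every behavior of the spins outside the adjacent boxes. This event depends only on the clocks and marks in $\mathcal N_1(\alpha)$.

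A block is good if the following three events occur in these boxes and these two layers.

1. No chain of successive updates at interacting sites leads from outside the adjacent boxes to within $2r_0$ of the central box.
2. With the drive frozen, all spins in these boxes forget the initial state during the first layer.
3. No mark falls between the frozen and true thresholds, for any neighboring configuration.

A chain in the first event needs $l\ge cK^2$ steps, and the expected number of such chains ending at a given site is at most $(CK)^l/l!$. The second event is controlled by (A1). The third is controlled by the Lipschitz dependence of the thresholds on $\lambda$. A block is therefore bad with probability at most

$$p=CK^{2d}(e^{-cK}+K^2\epsilon).$$

We make $p$ as small as needed by taking $K$ large and then $\epsilon$ small. The blocks can be divided into $d_0$ classes, within each of which the neighborhoods $\mathcal N_1$ are disjoint. Thus a given set $\mathcal B$ is entirely bad with probability at most $p^{|\mathcal B|/d_0}$.

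Let $\mathcal B_\alpha$ be the connected cluster of bad blocks containing $\alpha$. It is empty if $\alpha$ is good, and it is almost surely finite. Set $S_\alpha=\mathcal N_2(\mathcal B_\alpha\cup\{\alpha\})$. The trajectories in $\mathcal B_\alpha$ can be rebuilt forward in time from its own updates and those of the surrounding good blocks' neighborhoods. Consequently, the clocks and marks in $S$ determine both the event $S_\alpha=S$ and, on that event, the trajectory of $\alpha$.

### 2. The expansion

A *block observable of size* $\varsigma$ is a function $Y_\alpha$ of the trajectory of $\alpha$ with $|Y_\alpha|\le\varsigma(1+m_\alpha)$. Here $m_\alpha$ counts the rings in $\mathcal N_1(\alpha)$.

For finitely many such observables, expand $\prod_\alpha[1+(e^{Y_\alpha}-1)]$ as a sum over sets $\mathcal A$ of blocks. Split $\bigcup_{\alpha\in\mathcal A}S_\alpha$ into connected components $P$, called polymers. Independence gives

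$$\mathbb Ee^{\sum_\alpha Y_\alpha}=\sum_{\{P\}}\prod_P\mathsf w(P),\qquad\mathsf w(P)=\sum_{\emptyset\ne\mathcal A\subset P}\mathbb E\Big[\prod_{\alpha\in\mathcal A}(e^{Y_\alpha}-1);\ \bigcup_{\alpha\in\mathcal A}S_\alpha=P\Big].$$

The first sum runs over families of polymers that do not touch.

The event in $\mathsf w(P)$ requires a bad set $\mathcal B\subset P$ with $|\mathcal A|+|\mathcal B|\ge|P|/d_0$. Apply Cauchy–Schwarz, and then Hölder's inequality over the $d_0$ classes. Each pair $(\mathcal A,\mathcal B)$ contributes at most $\epsilon_1^{|\mathcal A|+|\mathcal B|}$, where

$$\epsilon_1=\max\Big\{p^{1/(2d_0)},\ \sup_\alpha\|e^{\varsigma(1+m_\alpha)}-1\|_{2d_0}\Big\}.$$

There are at most $4^{|P|}$ pairs. Hence $|\mathsf w(P)|\le\epsilon_0^{|P|}$, with $\epsilon_0$ as small as we wish when $p$ and $\varsigma$ are small.

At most $(ed_0)^n$ polymers of size $n$ contain a given block. The Kotecký–Preiss condition

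$$\sum_{P'\text{ touching }P}|\mathsf w(P')|\,e^{|P'|}\le|P|$$

therefore holds. Their theorem [20] states that $\mathbb Ee^{\sum Y_\alpha}$ is then nonzero, and that its logarithm is an absolutely convergent sum over connected clusters of polymers. Each term depends only on the weights in its cluster. The terms touching a given block have total absolute value at most one.

Now take $\mu(s)=\lambda(t)$ on the trunk and $\mu(s)=\lambda(t+s)$ on the branches. Let $\mathcal W_j=\int_0^\infty\dot\lambda(t+s)\cdot X\,ds$ on branch $j$. The force is constant between rings, so $\mathcal W_j$ is a sum of block observables of size $C\nu$. We assign $X(\sigma(0))$ to the last layer of the trunk. Then

$$\Psi(z,\vartheta_1,\vartheta_2)=\log\mathbb E\exp\big[z\cdot X(\sigma(0))+\vartheta_1\mathcal W_1+\vartheta_2\mathcal W_2\big]$$

is analytic while $|z|$, $\nu|\vartheta_1|$ and $\nu|\vartheta_2|$ stay below a fixed constant. Consider

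$$\Psi_c=\Psi(z,\vartheta_1,\vartheta_2)-\Psi(0,\vartheta_1,0)-\Psi(0,0,\vartheta_2)-z\cdot\langle X\rangle .$$

A cluster that avoids the three layers at the fork lies in a single limb, and its contribution cancels or vanishes. Thus $|\Psi_c|\le CN$, regardless of $T$. Taylor's theorem and Cauchy's estimates give

$$\Psi_c=\tfrac12zgz+\sum_j\vartheta_j\,z\cdot\mathrm{cov}(X,\mathcal W_j)+\vartheta_1\vartheta_2\,\mathrm{cov}(\mathcal W_1,\mathcal W_2)+O\big(N(|z|+\nu|\vartheta|)^3\big).\tag{27}$$

Since $h_t(\sigma)=\mathbb E[e^{\mathcal W_j}\mid\sigma(0)=\sigma]/\mathbb Ee^{\mathcal W_j}$, the choices $\vartheta=(0,0),(1,0),(1,1)$ give the left side of Eq. (12) for $k=0,1,2$. The same argument with $\vartheta=0$, applied to $X$ or to $LX$, proves Lemma 1(c).

### 3. Freezing the drive

Let $Y$ and $Y'$ be sums of block observables of sizes $\varsigma$ and $\varsigma'$. Suppose that they lie on different limbs, or that one lies on the last layer of the trunk. Let two drives satisfy $|\mu_1(s)-\mu_2(s)|\le\delta(1+|s|)$. We claim that

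$$\mathrm{cov}(Y,Y')=O(N\varsigma\varsigma'),\qquad\mathrm{cov}_{\mu_1}(Y,Y')-\mathrm{cov}_{\mu_2}(Y,Y')=O(N\varsigma\varsigma'\delta).\tag{28}$$

Use the same clocks and marks for both drives, and call a block bad if it is bad for either. By independence,

$$\mathrm{cov}(Y,Y')=\sum_{\alpha,\alpha'}\ \sum_{S\cap S'\ne\emptyset}\mathrm{cov}\big(Y_\alpha\mathbf 1_{S_\alpha=S},\ Y'_{\alpha'}\mathbf 1_{S_{\alpha'}=S'}\big).$$

The set $S\cup S'$ is connected and meets a layer at the fork. If it has $n$ blocks, it lies within $|s|\le Kn$. The number of such terms is at most $CNC_d^{\,n}$, where $C_d$ depends only on $d$.

Write each covariance as an expectation minus a product of two expectations. The indicators force at least $n/d_0-2$ bad blocks, counted over both factors in the case of the product. The variables agree for the two drives unless some block $\alpha''\in S\cup S'$ contains a mark that separates their thresholds. Given the ring times, this has probability at most $C\delta n\,m_{\alpha''}$.

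Take a union bound over $\alpha''$ and over the bad set. Discard the at most $3d_0$ bad blocks within distance two of $\alpha$, $\alpha'$ or $\alpha''$. The badness of the remaining blocks is independent of the three ring counts and of the marks in $\alpha''$. Each term is therefore $O(\varsigma\varsigma'\epsilon_0^n)$, and it differs between the drives by $O(\varsigma\varsigma'\delta n^2\epsilon_0^n)$. Summing over $n$ proves Eq. (28).

For a constant drive, the two covariances in Eq. (27) are exactly $y$ and $b^2$. Comparing the true drive with the constant $\lambda(t)$, for which $\delta=\nu$, proves Lemma 1(a). Comparing two constant drives proves Lemma 1(b). The statements about $\zeta$ and $M$ follow by using a constant velocity in $\mathcal W_j$ and letting its duration tend to infinity.

Finally, consider AIS with a regular schedule, and take $t=0$. Then $|\Psi(0,\vartheta,0)|\le CNT$ for $|\vartheta|\le cT$, so

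$$\log(1+\rho_f^{\rm AIS})=\Psi(0,2,0)-2\Psi(0,1,0)=\mathrm{var}\,\mathcal W+O(N/T^2).$$

Write

$$\mathrm{var}\,\mathcal W=2\int_0^T\dot\lambda(t)\cdot\mathrm{cov}\Big(X(\sigma(t)),\int_t^T\dot\lambda\cdot X\,ds\Big)\,dt .$$

By Eq. (28), with the drive $\mu(s)=\lambda(t+s)$ on all limbs, this covariance is $y+O(N/T^2)$. Regularity and the spectral gap give

$$y=\tfrac12\zeta\dot\lambda+O\big(N/T^2+Ne^{-c(T-t)}/T\big).$$

Integrating over $t$ yields Eq. (25).

## Appendix B: Properties of $G$

For a standard normal variable $Z$, we have $\psi(x)=\mathbb E(Z+x)^+$, $\psi'=\Phi$ and $\psi''=\varphi$. As the integral of a log-concave function, $\psi$ is log-concave. The product $\Pi(a)=\psi(a)\psi(-a)$ is thus even and log-concave. It follows that $\Pi\le\psi(0)^2$, and that $\Pi'\le0$ for $a\ge0$. Also

$$\psi(2a)-a=\tfrac12\mathbb E|Z+2a|\ge\psi(0).$$

These facts give Eq. (15).

For the convexity statement, write

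$$G=(e^{b^2}-1)\psi(2a)+G_0(a),\qquad G_0(a)=\psi(2a)-\Pi(a)/\psi(0).$$

The function $\log(e^{b^2}-1)$ is convex in $\log b$, because $e^{b^2}-1$ is a power series with nonnegative coefficients. The function $\log\psi(x)$ is convex in $\log x$, because

$$x\psi'(x)/\psi(x)=\big[1+\varphi(x)/(x\Phi(x))\big]^{-1}$$

increases for $x>0$. The first term of $G$ is therefore log-convex, and hence convex, in $(\log a,\log b)$. Its partial derivatives are positive.

For the second term, $G_0'\ge2\Phi(2a)\ge1$ when $a\ge0$. Moreover,

$$\Pi''(a)=\varphi(a)\,\mathbb E|Z+a|-2\Phi(a)\Phi(-a)\le\varphi(a)\sqrt{1+a^2}.$$

Hence

$$(aG_0')'\ge1-a\sqrt{1+a^2}\,e^{-a^2/2}>0,$$

since $x+x^2<e^x$ for $x\ge0$. Thus $G_0$ is also increasing and convex in $\log a$.
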